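\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbf R}}
\newcommand{\hyp}{{\mathbf H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\title[Area and Index of Constant Mean Curvature Hypersurfaces]
{An Index Bound for the Area of Constant Mean Curvature Boundaries in
All Dimensions with Applications to do~Carmo's Question}
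\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A separating hypersurface $M^n$ of constant mean curvature $H\ne0$ in a
closed Riemannian manifold $N$ of any dimension is shown to satisfy
$|H|\operatorname{Area}(M)\le C(N)(1+\Ind M)^{2/(n+1)}$. The underlying
local estimate also answers do~Carmo's question for properly embedded
hypersurfaces in manifolds with nonnegative Ricci curvature whose
curvature tensor and its first derivative grow subexponentially.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Compactness theorems for hypersurfaces of constant mean curvature, in the
tradition of Schoen and Simon~\cite{SS}, have two hypotheses: a bound on
the Morse index and a bound on the area. For minimal surfaces the first
does not imply the second, even in a flat torus. When the mean curvature
$H$ is not zero the maximum principle suggests that it should. Two sheets
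whose mean curvature vectors point at each other cannot touch, so each
sheet of a boundary ought to use up a definite amount of the enclosed
volume (cf.~\cite{MT}). For separating surfaces in closed three-manifolds
Bourni, Sharp and Tinaglia~\cite{BST} proved that the area is indeed
bounded in terms of $H$ and the index. See also Saturnino~\cite{Sat}.

The problem treated here is whether this holds in every dimension. The
known arguments depend on a pointwise curvature estimate for stable
surfaces. The solution of the stable Bernstein problem, completed
in~\cite{HLW}, supplies such an estimate for hypersurfaces of dimension
$n\le6$, but for $n\ge7$ there is none. We solve the problem without
curvature estimates. For all $n\ge2$, a closed connected separating
hypersurface of constant mean curvature in a closed manifold $N^{n+1}$
satisfies
$$
|H|\operatorname{Area}(M)\le C(N)\,(1+\Ind M)^{2/(n+1)} .
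$$
This is Corollary~\ref{cor:closed}. It comes from a scale invariant
inequality with sharp exponents, Theorem~\ref{thm:index}, which appears to
be new even for surfaces.

Our treatment of nonsmoothness resembles that of Andersson, Galloway and
Howard~\cite{AGH}, who showed
that in the geometric maximum principle smoothness can be replaced by
support functions, produced by touching spheres, together with a one-sided
Hessian bound. They apply this to level sets of Busemann functions. We
apply similar notions to a modification of the curvature of the largest
inner sphere at
a point of $M$. The resulting differential inequality,
Proposition~\ref{prop:ineq}, is a quantitative form of the statement that
opposite sheets do not touch. In space forms the computation behind it
belongs to the non-collapsing theory of Andrews and others (see
Remark~\ref{rem:history}). An analytic estimate, Theorem~\ref{thm:analytic},
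turns the inequality into our main geometric result,
Theorem~\ref{thm:local}, which bounds the area of a stable boundary in a
ball by the volume it encloses.

A second application concerns the question of do~Carmo~\cite{dC} whether a
complete noncompact hypersurface of $\R^{n+1}$ with constant mean curvature
and finite index is minimal, and its analogue in curved spaces. For
immersions the answer is yes if $n=2$~\cite{dS,LR}, and if $n=3,4$ and the
ambient sectional curvature is nonnegative~\cite{Cheng,ENR}. It is also yes
in $\R^6$~\cite{CHL}, in certain six-dimensional products~\cite{Mir}, and
in $\R^7$~\cite{Wang}. Properly embedded hypersurfaces of $\R^{n+1}$ were
treated for all $n$ by Ilias, Nelli and Soret~\cite{INS} when the second
fundamental form is bounded, and recently by Niu~\cite{Niu} in general.
Niu's theorem is the closest earlier result. We have not compared the
proofs in detail, our argument may overlap with that one in flat space, and
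we claim no priority for that case.

Theorem~\ref{thm:docarmo} settles the properly embedded case, in all
dimensions, in any complete manifold with $\Ric\ge0$ for which $|\Rm|$ and
$|\nabla\Rm|$ grow subexponentially. If only $\Ric\ge-n$ it gives
compactness when $H^2>1+n/4$. In hyperbolic space this threshold has the
correct order in $n$. Thresholds valid for all immersions were found there
by Wang~\cite{Wang} for $n\le6$. Our methods say nothing about
hypersurfaces that are not properly embedded.

\section{The Analytic Estimate}\label{sec:analytic}

In this section $M$ is any Riemannian manifold, not necessarily complete or
connected. A {\bf lower support function} for $u$ at $x$ is a $C^2$
function $\psi$, defined near $x$, with $\psi\le u$ and $\psi(x)=u(x)$.

\begin{definition}\label{def:support}
Let $u$ and $f$ be continuous functions on $M$.
\begin{enumerate}
\item We say $\Delta u\ge f$ {\bf in the support sense} if for each $x$ and
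$\e>0$ some lower support function $\psi$ for $u$ at $x$ has
$\Delta\psi(x)\ge f(x)-\e$.
\item We say $u$ has a {\bf one-sided Hessian bound} if every point has a
coordinate ball on which $u+c|x|^2$ is convex for some constant $c$.\qed
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:analytic}
Let $V$ be a continuous function on $M$ and let $a>0$ and $b\ge0$ be
constants. Assume the following.
\begin{enumerate}
\item $\int V\phi^2\le\int|\nabla\phi|^2$ for all compactly supported
Lipschitz functions $\phi$.
\item The function $u>0$ has a one-sided Hessian bound and, in the support
sense,
$$
\Delta u+Vu\ge au^2-bu .
$$
\end{enumerate}
Then every compactly supported Lipschitz function $\eta$ with
$0\le\eta\le1$ and $|\nabla\eta|\le L$ satisfies
\begin{equation}\label{eq:analytic}
\int_M\eta^2\le\frac{b+16L^2}{a}\int_{\{\eta>0\}}\frac1u .
\end{equation}
\end{thm}

\begin{remark}
Inequalities in the support sense are due to Calabi~\cite{Calabi}. Their
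combination with a one-sided Hessian bound comes from
Eschenburg~\cite{Esch} and~\cite{AGH}. There the bound is imposed on the
support functions, while here it is convenient to impose it on $u$. The
constants $c$ do not appear in~(\ref{eq:analytic}). This matters, as in our
application there is no control on them.\qed
\end{remark}

\begin{lemma}\label{lem:weak}
If $u$ has a one-sided Hessian bound and $\Delta u\ge f$ in the support
sense, then $u$ is locally Lipschitz and
$\int\la\nabla u,\nabla\zeta\ra\le-\int f\zeta$ for all compactly supported
Lipschitz $\zeta\ge0$.
\end{lemma}

\begin{proof}
We use standard facts on convex functions~\cite[\S\S6.3--6.4]{EG}. In
coordinates $u$ is locally Lipschitz and its distributional Hessian is a
matrix valued measure with positive semi-definite singular part. At almost
every point $u$ has a second order Taylor expansion, whose Hessian $D^2u$
is the density of the absolutely continuous part. At such a point a lower
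support function satisfies $D\psi=Du$ and $D^2\psi\le D^2u$. So the measure
$\Delta u$ has nonnegative singular part and density at least $f$. Now
integrate against $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Use $u\phi$ in hypothesis~(1), and then Lemma~\ref{lem:weak} with
$\zeta=u\phi^2$:
\begin{align*}
\int Vu^2\phi^2&\le\int u^2|\nabla\phi|^2+\int\la\nabla u,\nabla(u\phi^2)\ra\\
&\le\int u^2|\nabla\phi|^2+\int(Vu-au^2+bu)\,u\phi^2 .
\end{align*}
The terms containing $V$ cancel, leaving
\begin{equation}\label{eq:cacc}
a\int u^3\phi^2\le\int u^2\bigl(|\nabla\phi|^2+b\phi^2\bigr).
\end{equation}
Take $\phi=\eta^4$ and set $X:=\int u^3\eta^8$ and
$Y:=\int_{\{\eta>0\}}u^{-1}$. Both are finite. By H\"older's inequality
$$
aX\le(b+16L^2)\int u^2\eta^6\le(b+16L^2)\,X^{3/4}Y^{1/4},
$$
so $X^{1/4}\le a^{-1}(b+16L^2)Y^{1/4}$. A second use of H\"older's
inequality gives $\int\eta^2\le X^{1/4}Y^{3/4}$, and~(\ref{eq:analytic})
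follows.
\end{proof}

\section{The Geometric Estimate for Stable Boundaries}\label{sec:geometric}

From now on $N$ is a complete connected smooth Riemannian manifold of
dimension $n+1\ge3$, with open metric balls $B(p,r)$. Hypersurfaces are
smooth and have no boundary. We write $|E|$ for the area of a subset of a
hypersurface, and also for the volume of an open subset of $N$. Given a
unit normal $\nu$, the shape operator and mean curvature are
$$
AX:=-\nabla_X\nu,\qquad H:=\frac1n\trace A .
$$
Thus the unit sphere in $\R^{n+1}$ has $H=1$ for the inner normal.

\begin{definition}
Let $H>0$ be a constant. A properly embedded hypersurface $M\subset N$,
possibly disconnected, is an {\bf $H$--boundary} if $M=\partial\Omega$ for
an open set $\Omega$ lying locally on one side of $M$, and $M$ has mean
curvature $H$ for the normal $\nu$ pointing into $\Omega$.\qed
\end{definition}

\begin{definition}
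The {\bf index} $\Ind M$ is the supremum of the dimensions of spaces of
compactly supported Lipschitz functions on which the form
$$
Q(\phi):=\int_M|\nabla\phi|^2-\bigl(|A|^2+\Ric(\nu,\nu)\bigr)\phi^2
$$
is negative definite. We call $M$ {\bf stable} in the open set $U\subset N$
if $Q(\phi)\ge0$ whenever $\phi$ has compact support in $M\cap U$.\qed
\end{definition}

Imposing the volume constraint $\int\phi=0$ lowers the index by at most
one, so the results of \S\ref{sec:appl} also apply to the constrained index
after adding one to it.

\begin{thm}[Local Area Estimate]\label{thm:local}
Let $M=\partial\Omega$ be an $H$--boundary in $N$, let $p\in N$ and $r>0$.
Assume that
\begin{enumerate}
\item $|\Sec|\le r^{-2}$ and $|\nabla\Rm|\le r^{-3}$ on $B(p,4r)$, and
\item $M$ is stable in $B(p,2r)$.
\end{enumerate}
Then, with a constant depending only on $n$,
\begin{equation}\label{eq:local}
H\,|M\cap B(p,r)|\le\frac{C(n)}{r^2}\,|\Omega\cap B(p,3r)| .
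\end{equation}
\end{thm}

Nothing is assumed about the size of $H$ or $|A|$, or about the injectivity
radius of $N$.

\subsection{Outline of the Proof}

Suppose first that $N=\R^{n+1}$, and let $1/\mu(x)$ be the radius of the
largest ball in $\Omega$ that touches $M$ at $x$. The inner normal segments
of length $1/\mu$ are disjoint, so $\int1/\mu$ is bounded by a multiple of
the volume of $\Omega$. The function $\mu$ is not smooth. But if the ball
touches $M$ at a second point $y$, then moving $y$ as the mirror image of
$x$ gives a lower support function for $\mu$. The mean curvature vectors at
$x$ and $y$ both point to the center of the ball, and this leads to
$$
\Delta\mu+|A|^2\mu\ge nH\mu^2 .
$$
Theorem~\ref{thm:analytic} then bounds $H$ times the area by $\int1/\mu$.

In a curved space there is an error of size $1/d$, where $d=\dist(x,y)$,
and $d$ can be arbitrarily small. There is also a good term, of size at
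least $(\mu-\lambda)/d^2$ for small $d$, where $\lambda$ is the largest
principal curvature. We therefore work with the maximum of $\mu$ and
$\lambda+1$. Where $\mu$ is the larger, the good term absorbs the error.
Where $\lambda+1$ is the larger, Simons' identity is used instead.

\begin{remark}\label{rem:history}
The two point computation originates with Andrews~\cite{Andrews}, and its
formulation as an inequality for $\mu$ with Andrews, Langford and
McCoy~\cite{ALM}. It was applied to minimal tori by Brendle~\cite{Br1} and
to constant mean curvature tori by Andrews and Li~\cite{AL}.
Brendle~\cite{Br2} carried it out for mean curvature flow in Riemannian
manifolds, with error terms that blow up as $\mu-\lambda\to0$. The purpose
of the maximum above is to avoid such terms. We give the whole computation,
since we need constants that depend only on the dimension.\qed
\end{remark}

\subsection{Reduction to Unit Scale}

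The statement of Theorem~\ref{thm:local} is invariant under scaling, so we
take $r=1$ and write $B_s:=B(p,s)$. For the rest of this section $C$ and
the constants in $O(\cdot)$ depend only on $n$. Let $\lambda_1,\dots,\lambda_n$
be the principal curvatures and $\lambda$ the largest of them. As $H>0$,
\begin{equation}\label{eq:lambda}
0<H\le\lambda,\qquad|\lambda_i|\le n\lambda .
\end{equation}

\begin{definition}
For $x\in M\cap B_3$ the {\bf inner sphere curvature} is
$$
\mu(x):=\sup\Bigl\{\frac{2\la w,\nu(x)\ra}{|w|^2}:\
w\in T_xN,\ 0<|w|\le\tfrac1{10},\ \exp_xw\in M\Bigr\},
$$
and the {\bf modified inner sphere curvature} is
$u:=\max\{\mu,\ \lambda+1,\ 40\}$.\qed
\end{definition}

A vector with $|w|\ge1/20$ gives a quotient of at most $40$, so such
vectors have no influence on $u$.

\subsection{Some Comparison Lemmata}

\begin{lemma}\label{lem:semiconvex}
The function $u$ is finite and has a one-sided Hessian bound. If
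$\mu(x)>\lambda(x)$, the supremum defining $\mu(x)$ is attained.
\end{lemma}

\begin{proof}
Fix $x_0\in M\cap B_3$. The map $\exp_{x_0}$ is a local diffeomorphism on
the unit ball of $T_{x_0}N$. Pull back the metric and $M$ to this ball,
which does not change $u$ near $x_0$. For $x$ close to $x_0$ and
$y\in\overline B(x_0,1/5)$ the vector $W(x,y):=\exp_x^{-1}y$ is now well
defined and smooth. Near $x_0$ the function $\max\{\mu,40\}$ is the
supremum of $40$ and the numbers
$$
Z(x,y):=\frac{2\la W(x,y),\nu(x)\ra}{|W(x,y)|^2},\qquad
y\in M\cap\overline B(x_0,1/5),\quad y\ne x .
$$

Choose coordinates on $M$ centered at $x_0$, let $\e$ be small, and let
$|x|<\e$. The points $y$ outside the coordinate ball of radius $2\e$ form a
compact set at positive distance from these $x$. The corresponding
functions $Z(\cdot,y)$ are therefore bounded in $C^2$. Any other $y$ has
the form $x+tv$ with $|v|=1$ and $0<t\le3\e$. The numerator and denominator
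of $Z(x,x+tv)$ are each $t^2$ times a smooth function of $(x,t,v)$, and for
the denominator this function is positive. So $Z(x,x+tv)$ extends smoothly
to $t=0$, where it equals $\la Av,v\ra/\la v,v\ra$. These functions of $x$
are also bounded in $C^2$, and $\lambda$ is the supremum of those with
$t=0$.

Thus near $x_0$ the function $u$ is the supremum of a family that is
bounded in $C^2$, which gives the first assertion. The second follows from
compactness of the parameters, since $t=0$ contributes at most $\lambda$.
\end{proof}

\begin{lemma}\label{lem:volume}
$\displaystyle\int_{M\cap B_2}\frac1u\le2^{n+2}n\,|\Omega\cap B_3|$.
\end{lemma}

\begin{proof}
Let $x\in M\cap B_2$ and $\tau:=1/(2u(x))\le1/80$. We claim that
$z:=\exp_x(\tau\nu)$ has distance $\tau$ from $M$. If not, a path of length
less than $\tau$ joins $z$ to $M$. Lift it through $\exp_x$, starting at
$\tau\nu$. The lift ends at a vector $w$ with $0<|w|<2\tau$ and
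$\exp_xw\in M$. Let $\vartheta$ be the angle between $w$ and $\nu$. As
$\Sec\le1$, Rauch's theorem shows that the triangle on the unit sphere with
sides $\tau$ and $|w|$ enclosing the angle $\vartheta$ has third side less
than $\tau$. That is,
$$
\cos\tau<\cos\tau\cos|w|+\sin\tau\sin|w|\cos\vartheta .
$$
Hence $\cos\vartheta>\cot\tau\tan(|w|/2)$, and
$$
\mu(x)\ge\frac{2\cos\vartheta}{|w|}>\cot\tau\ge\frac1{2\tau}=u(x).
$$
This is impossible, and the claim follows.

An interior point of a minimizing segment to $M$ has only one minimizing
segment to $M$. So $(x,t)\mapsto\exp_x(t\nu)$ maps the set where
$x\in M\cap B_2$ and $0<t<1/(4nu(x))$ injectively into $\Omega\cap B_3$.
Its Jacobian is $\det F(t)$, where in a parallel frame $F(0)=I$,
$F'(0)=-A$ and $\|F''\|\le\|F\|$ in the operator norm.
By~(\ref{eq:lambda}) we have $t\|A\|\le1/4$, and also $t\le1/320$.
Therefore $\|F-I\|\le1/2$ and $\det F\ge2^{-n}$. Integration in $t$ and $x$
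finishes the proof.
\end{proof}

\begin{lemma}\label{lem:W}
Let $x_0\in B_3$, $w\in T_{x_0}N$, $d:=|w|\le1/10$ and $y_0:=\exp_{x_0}w$.
Let $W(x,y)\in T_xN$ be the smooth branch of $\exp_x^{-1}y$ with
$W(x_0,y_0)=w$, and let $P$ be parallel translation from $y_0$ to $x_0$
along the geodesic $\exp_{x_0}(tw)$. For $X\in T_{x_0}N$ and
$Y\in T_{y_0}N$ of length at most one,
\begin{equation}\label{eq:W}
\nabla_{(X,Y)}W=PY-X+O(d^2),\qquad\nabla^2_{(X,Y),(X,Y)}W=O(d).
\end{equation}
In particular $P\circ(D\exp_{x_0})_w=I+O(d^2)$.
\end{lemma}

\begin{proof}
Let $x(s)$ and $y(s)$ be the geodesics of $N$ with initial velocities $X$
and $Y$. For $0\le t\le1$ put $\gamma(s,t):=\exp_{x(s)}(tW(x(s),y(s)))$,
$T:=\partial_t\gamma$ and $J:=\partial_s\gamma$. All estimates are made at
$s=0$, where $|T|=d$. The Jacobi equation $\nabla_t^2J=R(T,J)T$ gives
$|\nabla_t^2J|\le d^2|J|$. So in a parallel frame $J$ differs by $O(d^2)$
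in $C^1$ from the linear interpolation of $X$ and $Y$. Since
$\nabla_sW=\nabla_tJ|_{t=0}$, the first estimate follows. The case $X=0$
gives the last assertion.

The field $\xi:=\nabla_sJ$ vanishes at $t=0$ and $t=1$. Commuting
derivatives,
$$
\nabla_t^2\xi=\nabla_s\bigl(R(T,J)T\bigr)+R(T,J)\nabla_tJ
+\nabla_t\bigl(R(T,J)J\bigr)=R(T,\xi)T+O(d).
$$
Here we used that $\nabla_tT=0$, that $J$ and $\nabla_sT=\nabla_tJ$ are
bounded, and that every term retains a factor $T$. Hence $\xi$ and
$\nabla_t\xi$ are $O(d)$. Finally
$\nabla_s^2W=(\nabla_t\xi-R(T,J)J)|_{t=0}=O(d)$.
\end{proof}

\subsection{The Differential Inequality}

Stability is not used in the following result.

\begin{prop}\label{prop:ineq}
There is a constant $C_0=C_0(n)$ such that on $M\cap B_3$, in the support
sense,
\begin{equation}\label{eq:ineq}
\Delta u+|A|^2u\ge\tfrac12Hu^2-C_0u .
\end{equation}
\end{prop}

\begin{proof}
Fix $x_0$. We find a lower support function $\psi$ for $u$ that
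satisfies~(\ref{eq:ineq}) at $x_0$.

{\em Case 1: $u(x_0)=40$.} Take $\psi\equiv40$. As $H\le\lambda\le40$, the
right side of~(\ref{eq:ineq}) is nonpositive once $C_0\ge800$.

{\em Case 2: $u(x_0)=\lambda(x_0)+1$.} Extend a unit eigenvector for
$\lambda(x_0)$ to a field $E$ by parallel translation along the geodesics
of $M$ through $x_0$, and take $\psi:=\la AE,E\ra+1$. For constant $H$,
Simons' identity~\cite{Simons} reads
$$
\Delta A=nHA^2-|A|^2A+O(1+|A|),
$$
the error consisting of contractions of $\nabla\Rm$ and $\Rm\otimes A$.
Using~(\ref{eq:lambda}) we get $\Delta\psi+|A|^2\psi\ge nH\lambda^2-Cu$ at
$x_0$. This suffices, because $\lambda\ge u/2$ and $n\ge2$.

{\em Case 3: $u(x_0)=\mu(x_0)>\max\{\lambda(x_0)+1,40\}$.} Write $\mu$ and
$\nu$ for the values at $x_0$. By Lemma~\ref{lem:semiconvex} the supremum
is attained at a vector $w$. Let $e_1,\dots,e_n$ be an orthonormal basis of
principal directions at $x_0$ and set
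$$
y_0:=\exp_{x_0}w,\quad d:=|w|,\quad\ell:=w/d,\quad
\ell_i:=\la\ell,e_i\ra,\quad q:=\nu-\mu w .
$$
Then $\la\ell,\nu\ra=\mu d/2$, so $q$ is the reflection of $\nu$ in
$\ell^\perp$, and
\begin{equation}\label{eq:ell}
\la\ell,q\ra=-\frac{\mu d}2,\qquad\sum_i\ell_i^2=1-\frac{\mu^2d^2}4 .
\end{equation}
In particular $\mu d\le2$ and $d<1/20$. With~(\ref{eq:lambda}) this shows
that
\begin{equation}\label{eq:absorb}
\mu d^2,\quad Hd^2,\quad|\lambda_i|d^2\quad\text{are all}\quad O(d).
\end{equation}

We first locate the normal at $y_0$. The set
$D:=\{v:2\la v,\nu\ra>\mu|v|^2\}$ is the open ball in $T_{x_0}N$ with
center $\nu/\mu$ and radius $1/\mu$. By the definition of $\mu$ its image
under $\exp_{x_0}$ misses $M$. The image is connected and contains
$\exp_{x_0}(t\nu)$ for small $t>0$, so it lies in $\Omega$. The vector $w$
is on $\partial D$, and the inner unit normal of $D$ there is $q$. It
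follows that $(D\exp_{x_0})_w$ maps $q^\perp$ onto $T_{y_0}M$, and maps $q$
to a vector pointing into $\Omega$. (It is here that $M$ has to be a
boundary.) The reflected vectors $e_i-2\ell_i\ell$ are an orthonormal basis
of $q^\perp$. By Lemma~\ref{lem:W} there is thus an orthonormal basis
$f_1,\dots,f_n$ of $T_{y_0}M$ with
\begin{equation}\label{eq:frame}
Pf_i=e_i-2\ell_i\ell+O(d^2),\qquad P\nu(y_0)=q+O(d^2).
\end{equation}

Using the exponential map of $M$, associate to $x=\exp^M_{x_0}(\sum s_ie_i)$
the point $y(x):=\exp^M_{y_0}(\sum s_if_i)$. Extend $w$ to the vector field
$w(x):=W(x,y(x))$ along $M$, and define $\psi$ near $x_0$ by
\begin{equation}\label{eq:psi}
\tfrac12\psi\,|w|^2=\la w,\nu\ra .
\end{equation}
Then $\psi$ is a smooth lower support function for $u$ at $x_0$.

Let a subscript $i$ on $\psi$, $w$ or $\nu$ denote the derivative at $x_0$
along the geodesic of $M$ with velocity $e_i$, taken with the connection of
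$N$. Let $\Delta$ denote the sum of the second derivatives along these
geodesics. Their accelerations in $N$ add up to $nH\nu$, and those of the
corresponding geodesics through $y_0$ add up to $nH\nu(y_0)$. So the chain
rule, with~(\ref{eq:W}), (\ref{eq:absorb}) and~(\ref{eq:frame}), gives
$$
w_i=-2\ell_i\ell+O(d^2),\qquad
\Delta w=nH(q-\nu)+O(d)=-nH\mu w+O(d).
$$
By the Codazzi equation and the constancy of $H$,
$$
\nu_i=-\lambda_ie_i,\qquad\Delta\nu=-|A|^2\nu+O(1).
$$
Differentiating~(\ref{eq:psi}) once gives
$\frac12d^2\psi_i=\la w_i,q\ra+\la w,\nu_i\ra$, that is,
$$
\psi_i=\frac2d\,(\mu-\lambda_i)\ell_i+O(1).
$$
Differentiating twice and summing gives
$$
\tfrac12d^2\Delta\psi=\la\Delta w,q\ra+\la w,\Delta\nu\ra
+\sum_i\bigl(2\la w_i,\nu_i\ra-\mu|w_i|^2-2\psi_i\la w,w_i\ra\bigr).
$$
By~(\ref{eq:ell}) and~(\ref{eq:absorb}) the terms on the right are
\begin{align*}
\la\Delta w,q\ra&=\tfrac12d^2nH\mu^2+O(d),\\
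\la w,\Delta\nu\ra&=-\tfrac12d^2|A|^2\mu+O(d),\\
2\la w_i,\nu_i\ra-\mu|w_i|^2&=-4(\mu-\lambda_i)\ell_i^2+O(d),\\
-2\psi_i\la w,w_i\ra&=8(\mu-\lambda_i)\ell_i^2+O(d).
\end{align*}
Since $\mu-\lambda_i\ge1$ in the present case, we conclude that at $x_0$
$$
\Delta\psi+|A|^2\psi-nH\psi^2
\ge\frac8{d^2}\sum_i(\mu-\lambda_i)\ell_i^2-\frac Cd
\ge\frac8{d^2}\Bigl(1-\frac{\mu^2d^2}4\Bigr)-\frac Cd .
$$
If $1\le\mu d\le2$ the right side is at least $-C\mu$. If $\mu d\le1$ it is
at least $6/d^2-C/d\ge-C^2/24$. In both cases~(\ref{eq:ineq}) holds for a
suitable $C_0(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Apply Theorem~\ref{thm:analytic} on $M\cap B_2$ with
$V:=|A|^2+\Ric(\nu,\nu)\ge|A|^2-n$. Its first hypothesis is stability. By
Lemma~\ref{lem:semiconvex} and Proposition~\ref{prop:ineq} the second holds
with $a=H/2$ and $b=C_0+n$. Let $\eta:=\min\{1,(3-2\dist(p,\cdot))_+\}$.
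This has compact support in $M\cap B_2$ because $M$ is proper, and we may
take $L=2$. With Lemma~\ref{lem:volume},
$$
|M\cap B_1|\le\frac{2(C_0+n+64)}H\int_{M\cap B_2}\frac1u
\le\frac{C(n)}H\,|\Omega\cap B_3| .
$$
This is~(\ref{eq:local}).\qed

\begin{remark}
A small singular set can be allowed. Let $\partial\Omega=M\cup S$, where
$S$ is closed and has zero $(n-6)$-dimensional Hausdorff measure, and $M$
is the smooth part. Assume that locally $|M\cap B(x,s)|\le cs^n$ for some
$c$, and that no smooth domain contained in $\Omega$ has a point of $S$ on
its boundary. Then~(\ref{eq:local}) still holds, with a constant
independent of $c$.

To see this, define $\mu$ with $\exp_xw\in\partial\Omega$. The contact
point $y_0$ in Case~3 is not in $S$, so the lemmata and
Proposition~\ref{prop:ineq} are unchanged. Covering
$S\cap\overline B_2$ by small balls gives cutoffs $0\le\zeta_k\le1$ that
vanish near this set, with $\zeta_k\to1$ on $M$ and
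$\int|\nabla\zeta_k|^6\to0$. Use $\phi=(\eta\zeta_k)^4$
in~(\ref{eq:cacc}), and let $X_k:=\int u^3(\eta\zeta_k)^8$. H\"older's
inequality gives
$$
aX_k\le CX_k^{3/4}Y^{1/4}
+CX_k^{2/3}\Bigl(\int|\nabla\zeta_k|^6\Bigr)^{1/3},
$$
and $Y<\infty$ by Lemma~\ref{lem:volume}. Letting $k\to\infty$ we get
$X^{1/4}\le Ca^{-1}Y^{1/4}$, and the proof ends as before.\qed
\end{remark}

\section{Applications to Hypersurfaces of Finite Index}\label{sec:appl}

\subsection{Statement of Results}

\begin{thm}[Area--Index Inequality]\label{thm:index}
Assume $|\Sec|\le K^2$ and $|\nabla\Rm|\le K^3$ on $N^{n+1}$, where
$K\ge0$. Let $M=\partial\Omega$ be an $H$--boundary of finite index with
$|\Omega|<\infty$. Then
\begin{equation}\label{eq:index}
H\,|M|\le C(n)\Bigl(K^2|\Omega|
+|\Omega|^{\frac{n-1}{n+1}}(\Ind M)^{\frac2{n+1}}\Bigr).
\end{equation}
\end{thm}

\begin{remark}
Both terms are needed and have the right exponents. If $\Omega$ is a union
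of $k$ balls of the same small radius and with disjoint closures in a flat
torus, then $K=0$ and $\Ind M=k$. The ratio of the two sides
of~(\ref{eq:index}) then depends only on $n$. Next let $\Omega$ be the
$t$-neighborhood of a closed, two-sided, totally geodesic hypersurface in a
hyperbolic manifold. For small $t$ its boundary has $H=\tanh t$ and index
zero, and $H|M|/|\Omega|\to1$ as $t\to0$.\qed
\end{remark}

\begin{cor}\label{cor:closed}
Let $N^{n+1}$ be closed, $n\ge2$. There is a constant $C(N)$ such that
every closed connected embedded hypersurface $M$ that has constant mean
curvature $H\ne0$ and separates $N$ satisfies
$$
|H|\,|M|\le C(N)\,(1+\Ind M)^{\frac2{n+1}} .
$$
If the first Betti number of $N$ is zero, separation is automatic.
\end{cor}

In particular, for separating hypersurfaces the area hypothesis in the
compactness theory of~\cite{BST} follows from the index hypothesis. The
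next result has no separation assumption.

\begin{definition}
We say $N$ has {\bf subexponential geometry} if, for some $o\in N$, the
function $\Lambda(R):=\sup_{B(o,R)}(1+|\Rm|+|\nabla\Rm|)$ satisfies
$R^{-1}\log\Lambda(R)\to0$ as $R\to\infty$.\qed
\end{definition}

This includes all homogeneous spaces and all Riemannian covers of closed
manifolds. It places no condition on the injectivity radius.

\begin{thm}[do Carmo's Question in Riemannian Manifolds]\label{thm:docarmo}
Let $N^{n+1}$ have subexponential geometry and $\Ric\ge-n\kappa$, where
$\kappa\ge0$. Let $M\subset N$ be a connected properly embedded
hypersurface of finite index whose constant mean curvature satisfies
\begin{equation}\label{eq:threshold}
H^2>\Bigl(1+\frac n4\Bigr)\kappa .
\end{equation}
Then $M$ is compact. If moreover $|\Rm|$ and $|\nabla\Rm|$ are bounded,
then $|M|\le C\Ind M$, where $C$ depends only on $n$, $\kappa$, $H$ and
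these bounds.
\end{thm}

The case $\kappa=0$ gives the first part of the following corollary. The
second is the case $\kappa=1$, combined with Alexandrov's theorem that a
closed connected embedded hypersurface of constant mean curvature in
$\hyp^{n+1}$ is a geodesic sphere~\cite{Alex}.

\begin{cor}
Let $M^n\subset N$ be a connected, two-sided, properly embedded
hypersurface of constant mean curvature $H$ and finite index, $n\ge2$.
\begin{enumerate}
\item If $N$ has $\Ric\ge0$ and subexponential geometry, then $M$ is
compact or minimal.
\item If $N=\hyp^{n+1}$ and $H^2>1+n/4$, then $M$ is a geodesic
sphere.\qed
\end{enumerate}
\end{cor}

\begin{remark}
We do not claim that $1+n/4$ is the best constant, but its order is
correct. This is shown by stable tubes, which Wang~\cite{Wang} used to
rule out a threshold independent of $n$ (see also~\cite{GMM}). Consider the
tube of radius $t$ about $\hyp^k\subset\hyp^{n+1}$ and put $m=n-k$. It has
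$$
nH=k\tanh t+m\coth t,\qquad|A|^2-n=\frac m{\sinh^2t}-\frac k{\cosh^2t},
$$
and the bottom of its spectrum is $(k-1)^2/(4\cosh^2t)$. So it is stable
when $\tanh t=2\sqrt m/(k+1)$. For $m=\lfloor n/3\rfloor$ this gives
$H^2/n\to1/27$ as $n\to\infty$.\qed
\end{remark}

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm:index}}

We sort the points of $M$ by the scale at which $M$ becomes stable, an idea
used for minimal hypersurfaces by Song~\cite{Song}. The case $K=0$ follows
by letting $K\to0$, so assume $K>0$. Put $I:=\Ind M$ and $r_j:=2^{-j}/K$.
Let $v\le|\Omega|$ be the volume of the set of points of $\Omega$ at
distance less than $3/K$ from $M$. We will prove, assuming only that $v$
and $I$ are finite, that
\begin{equation}\label{eq:collar}
H\,|M|\le C(n)\bigl(K^2v+v^{\frac{n-1}{n+1}}I^{\frac2{n+1}}\bigr).
\end{equation}

As $M$ is smooth and properly embedded, it is stable in all small balls
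about any $x\in M$. Let $j(x)$ be the least $j\ge0$ for which $M$ is stable
in $B(x,2r_j)$. Choose a maximal $r_j$-separated subset $P_j$ of
$\{x:j(x)=j\}$. The balls $B(x,r_j)$, with $x\in P_j$ and $j\ge0$, cover
$M$. By Theorem~\ref{thm:local},
$$
H\,|M|\le C\sum_{j\ge0}r_j^{-2}v_j,\qquad
v_j:=\sum_{x\in P_j}|\Omega\cap B(x,3r_j)| .
$$
Since $r_j\le1/K$, the Bishop--Gromov inequality shows that each ball
$B(x,4r_j)$ with $x\in P_j$ meets at most $C$ others with center in $P_j$,
and has volume at most $Cr_j^{n+1}$. Hence $v_j\le Cv$.

If $j\ge1$ then $M$ is not stable in any of these balls, by the minimality
of $j(x)$. Functions with disjoint supports are orthogonal for $Q$, so a
disjoint family of such balls has at most $I$ members. Therefore $P_j$ has
at most $CI$ points and $v_j\le CIr_j^{n+1}$. Altogether
$$
H\,|M|\le CK^2v+C\sum_{j\ge1}\min\{vr_j^{-2},\ Ir_j^{n-1}\}.
$$
If $I=0$ we are done. Otherwise split the sum at $r_*:=(v/I)^{1/(n+1)}$.
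As $n\ge2$, each part is dominated by a geometric series with sum at most
$2vr_*^{-2}$. This proves~(\ref{eq:collar}).\qed

\subsubsection{Proof of Corollary~\ref{cor:closed}}

The mean curvature vector is a nowhere zero normal field, so $M$ is
two-sided. If $M$ separates, it is an $|H|$--boundary of the component of
$N\setminus M$ into which this vector points. Apply
Theorem~\ref{thm:index} and use $|\Omega|\le|N|$. If $M$ does not separate,
intersection number with $M$ maps $\pi_1(N)$ onto $\mathbf Z$, and the
first Betti number is positive.\qed

\subsubsection{Proof of Theorem~\ref{thm:docarmo}}

We first bound the radius of a ball in which a boundary can be stable. The
last step of the argument is the comparison of spectrum and volume growth
due to Brooks~\cite{Brooks}.

\begin{prop}\label{prop:radius}
Assume $\Ric\ge-n\kappa$ on $N$, and let $M$ be an $H$--boundary with $H$
as in~(\ref{eq:threshold}). Let $x\in M$. If $M$ is stable in $B(x,R)$ and
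$1+|\Rm|+|\nabla\Rm|\le\Lambda$ on $B(x,R)$, then
$$
R\le C(n,\kappa,H)\,(1+\log\Lambda).
$$
\end{prop}

\begin{proof}
Here $C$ depends on $n$, $\kappa$ and $H$, and we may assume $R\ge10$.
Apply Theorem~\ref{thm:local} with $r=1/\Lambda$ at each point of a maximal
$r$-separated subset of $M\cap B(x,R-4)$. The balls of radius $3r$ about
these points have bounded overlap by the Bishop--Gromov inequality. So
\begin{equation}\label{eq:upper}
|M\cap B(x,R-4)|\le C\Lambda^2|B(x,R)|
\le C\Lambda^2R^{n+1}e^{n\sqrt\kappa R}\,|B(x,1)| .
\end{equation}

On the other hand each point of $B(x,1)$ lies on a minimizing normal
segment of length less than one that starts in $M\cap B(x,2)$. By the
Heintze--Karcher comparison theorem~\cite{HK}, the Jacobian of the normal
exponential map at distance $t$ along such a segment is at most
$(\cosh\sqrt\kappa t+H\kappa^{-1/2}\sinh\sqrt\kappa t)^n$, which is to be
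read as $(1+Ht)^n$ if $\kappa=0$. Thus
\begin{equation}\label{eq:lower}
|B(x,1)|\le C\,|M\cap B(x,2)| .
\end{equation}

Let $\theta:=\sqrt{n(H^2-\kappa)}$, so that
$|A|^2+\Ric(\nu,\nu)\ge\theta^2$. Condition~(\ref{eq:threshold}) says that
$2\theta>n\sqrt\kappa$. Fix $\beta$ with $n\sqrt\kappa<2\beta<2\theta$. Let
$\rho:=\dist(x,\cdot)$ and $\chi:=\min\{1,(R-5-\rho)_+\}$, and use
$\phi:=\chi e^{-\beta\rho}$ in the stability inequality. With norms in
$L^2(M)$,
$$
\theta\|\phi\|\le\|\nabla\phi\|
\le\beta\|\phi\|+e^{-\beta(R-6)}\,|M\cap B(x,R-4)|^{1/2}.
$$
As $\phi\ge e^{-2\beta}$ on $B(x,2)$, it follows that
$$
|M\cap B(x,2)|\le Ce^{-2\beta R}\,|M\cap B(x,R-4)| .
$$
Combining this with~(\ref{eq:upper}) and~(\ref{eq:lower}) gives
$1\le C\Lambda^2R^{n+1}e^{-(2\beta-n\sqrt\kappa)R}$, which implies the
proposition.
\end{proof}

Now let $M$ be as in Theorem~\ref{thm:docarmo}, with the normal chosen so
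that $H>0$. We may assume that $M$ separates $N$. If it does not, cut $N$
along $M$ and glue copies of the result, indexed by the integers, end to
end. This gives a complete Riemannian cover of $N$ in which each component
of the preimage of $M$ is properly embedded, separates, and projects
isometrically onto $M$. Such a component has the same index as $M$. The
cover has the same Ricci bound, and it has subexponential geometry because
the projection does not increase distances. Thus we can take $M$ to be an
$H$--boundary.

There is an $R_1$ such that $M$ is stable outside $\overline B(o,R_1)$.
Otherwise we could choose infinitely many functions with disjoint compact
supports and $Q<0$. If $M$ is not compact, then by properness it contains
points $x$ for which $R:=\frac12\dist(o,x)$ is arbitrarily large. For
$R>R_1$ the hypersurface is stable in $B(x,R)\subset B(o,3R)$, and
Proposition~\ref{prop:radius} gives $R\le C(1+\log\Lambda(3R))$. For large
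$R$ this contradicts subexponential geometry. So $M$ is compact.

Finally assume $|\Rm|$ and $|\nabla\Rm|$ are bounded, and fix $K\ge1$ as in
Theorem~\ref{thm:index}. By Proposition~\ref{prop:radius} there is an $R_0$,
depending only on $n$, $\kappa$, $H$ and the curvature bounds, such that
$M$ is not stable in $B(x,R_0)$ for any $x\in M$. A maximal
$2R_0$-separated subset of $M$ then has at most $\Ind M$ points. So the
$3/K$-neighborhood of $M$ is covered by $\Ind M$ balls of radius $2R_0+3$,
and $v\le C\Ind M$ in~(\ref{eq:collar}). That inequality now gives
$|M|\le C\Ind M$.\qed

\end{document}
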